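\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\dash}{\nobreakdash-\hspace{0pt}}
\newcommand{\ifc}{internally $4$\dash connected}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[A short proof of a splitter theorem]
{A short proof of a splitter theorem of Chun, Mayhew, and Oxley}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ and $N$ be \ifc\ binary matroids, where $N$ has at least seven
elements and $M$ has a proper $N$\dash minor.
Chun, Mayhew, and Oxley proved that if every $N$\dash minor of $M$
retains all the triangles and triads of $M$, then one or two elements
can be removed from $M$ so as to leave an \ifc\ matroid with an
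$N$\dash minor.
We give a short proof.
Tutte's Linking Theorem takes the place of the splitter theorem of Zhou
on which the original argument rests, and one lemma takes the place of
its three main case analyses.
\end{abstract}

\maketitle

\section{Introduction}

Seymour's Splitter Theorem~\cite{Sey80} allows one to descend from a
$3$\dash connected matroid to a copy of any $3$\dash connected minor in
steps of bounded size, keeping $3$\dash connectivity throughout.
One would like to do the same for \ifc\ binary matroids, but this is
impossible even for graphs.
A quartic planar ladder has a cubic planar ladder as a spanning
subgraph, and no \ifc\ minor lies strictly between the two
(see~\cite{JT02}).

A series of papers by Chun, Mayhew, and Oxley, ending
with~\cite{CMOIX}, describes the larger steps that are needed.
The first paper~\cite{CMO12} treats the case in which the larger matroid
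has no triangles or triads.
The second~\cite{CMOII} allows triangles and triads, provided that the
minor cannot do without them.
Its main result is the following.

\begin{theorem}
\label{main}
Let $M$ and $N$ be \ifc\ binary matroids, where $|E(N)|\geq 7$ and $M$
has a proper $N$\dash minor.
Suppose that $M\ba e$ has no $N$\dash minor for each element $e$ in a
triangle of $M$, and that $M/e$ has no $N$\dash minor for each element
$e$ in a triad of $M$.
Then some \ifc\ minor $M'$ of $M$ has an $N$\dash minor and satisfies
$1\leq |E(M)|-|E(M')|\leq 2$.
\end{theorem}

The only proof we know of is the one in~\cite{CMOII}.
It starts from a splitter theorem of Zhou~\cite{Zho12}, which sharpens
one of Geelen and Zhou~\cite{GZ06}.
This supplies a single-element deletion or contraction of $M$ that has
an $N$\dash minor, and in which every $3$\dash separation has a side
with at most four elements.
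A second element is then removed from a $4$\dash element side.
There are three ways of doing so, and each has its own analysis of the
$3$\dash separations that can result.

We keep the plan of removing two elements in this way, but use neither
splitter theorem.
Instead, we use Tutte's Linking Theorem to move an $N$\dash minor around
within one side of a $3$\dash separation (Lemma~\ref{reroute}).
This has two consequences for a side that contains little of the minor.
If the side contains a triangle of $M$, then it contains no other
circuit.
If it is large and contains no triangle or triad of $M$, then it has an
element that can be both deleted and contracted.
The second fact yields the first element to be removed.
The first fact lets us treat the three ways of removing the second
element together (Lemma~\ref{second}).
The only result we use from beyond standard matroid theory is Zhou's
list~\cite{Zho04} of five small non-regular matroids.
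As in~\cite{CMOII}, it serves only to dispose of the case $|E(N)|=7$.

Several ingredients come from earlier work.
Lemma~\ref{reroute} is a rooted form of Seymour's result~\cite{Sey80}
that the parts of a $3$\dash connected binary $3$\dash sum occur as
minors.
The comparison of $M\ba f$ with $M/f$ in Lemma~\ref{tame} follows Geelen
and Whittle~\cite{GW01} and Hall~\cite{Hal05}.
Versions of the elementary Lemmas~\ref{basic}, \ref{persist},
and~\ref{five} appear in \cite{CMO12,CMOII,Zho12}, and the count that
ends our proof is adapted from \cite[Lemma~3.6]{CMOII}.
All of these are proved below.

\section{Preliminaries}

Our terminology follows~\cite{Oxl11}.
In a binary matroid, a \emph{cycle} is a disjoint union of circuits and
a \emph{cocycle} is a disjoint union of cocircuits.
The cycles form a vector space under symmetric difference, as do the
cocycles.
By \emph{orthogonality} we mean the fact that a cycle and a cocycle have
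an even number of common elements.

The connectivity function of $M$ is
$\lambda_{M}(X)=r(X)+r^{*}(X)-|X|$.
It is invariant under complementation and duality, and does not increase
on taking minors.
A set $X$ is \emph{$3$\dash separating} if $\lambda_{M}(X)\leq 2$.
A \emph{violator} is a partition of $E(M)$ into two $3$\dash separating
sets, its \emph{sides}, each with at least four elements.
A matroid is \emph{\ifc} if it is $3$\dash connected and has no
violator.
The following facts are immediate from the definition of $\lambda$.
\begin{enumerate}
\item[(C1)] If $f$ is in a cocircuit disjoint from $A$, then
$\lambda_{M/f}(A)=\lambda_{M}(A)$.
If $f$ is in a circuit disjoint from $A$, then
$\lambda_{M\ba f}(A)=\lambda_{M}(A)$.
\item[(C2)] If a circuit or cocircuit $P$ has at most one element in
$A$, then $\lambda_{M}(A-P)\leq\lambda_{M}(A)$.
\item[(C3)] If $H\in\{M\ba f,M/f\}$ and $A\subseteq E(H)$, then both
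$\lambda_{M}(A)$ and $\lambda_{M}(A\cup f)$ are at most
$\lambda_{H}(A)+1$.
\item[(C4)] A simple and cosimple matroid that is not
$3$\dash connected has a partition $(A,B)$ with $\lambda(A)\leq 1$ and
$|A|,|B|\geq 3$.
\end{enumerate}

\begin{lemma}
\label{threecon}
Let $M$ be \ifc\ with at least eight elements.
If $e$ is in no triad, then $M\ba e$ is $3$\dash connected.
\end{lemma}

\begin{proof}
The matroid $M\ba e$ is simple and cosimple.
Given a partition as in (C4), we could add $e$ to a smallest side to
obtain a violator of $M$.
\end{proof}

Next is the Bixby--Coullard inequality.

\begin{lemma}
\label{BC}
Let $f$ be an element of $M$ that is neither a loop nor a coloop, and
let $(A,A')$ and $(B,B')$ be partitions of $E(M)-f$.
Then
\[
\lambda_{M}(A\cap B)+\lambda_{M}(A'\cap B')\leq
\lambda_{M\ba f}(A)+\lambda_{M/f}(B)+1.
\]
\end{lemma}

\begin{proof}
The right side is $r(A)+r(B\cup f)+r(A')+r(B'\cup f)-2r(M)$.
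Apply submodularity to the first two terms and to the next two.
\end{proof}

A \emph{quad} is a set of four elements that is both a circuit and a
cocircuit.
A \emph{$4$\dash fan} $(p,u,v,q)$ is a set of four elements in which
$\{p,u,v\}$ is a triangle and $\{u,v,q\}$ is a triad.
Both are $3$\dash separating.
In a simple and cosimple binary matroid, a $3$\dash separating set with
three elements is a triangle or a triad.
One with four elements has rank and corank three, so it contains a
circuit and a cocircuit; by orthogonality, it is a quad or a
$4$\dash fan.

No \ifc\ binary matroid has exactly eight elements.
Indeed, such a matroid would have rank four.
If it had a triad, then the other five points would lie in a plane, so
one of them would be on the line formed by the sums of pairs from the
triad, giving a $4$\dash fan.
Thus it has no triad and, dually, no triangle.
It is therefore $\mathrm{AG}(3,2)$, which has a quad.

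\begin{lemma}
\label{basic}
Let $H$ be a binary matroid, and let $N$ be simple and cosimple.
\begin{enumerate}[(i)]
\item If $\{a,b,c\}$ is a triangle and $H/a$ has an $N$\dash minor, then
so does $H\ba b$.
\item If some $N$\dash minor of $H$ omits an element of the
$4$\dash fan $(p,u,v,q)$, then $H\ba p$ or $H/q$ has an $N$\dash minor.
\item If $x$ and $y$ belong to a quad $Q$, then $H\ba x\cong H\ba y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $b$ and $c$ are parallel in $H/a$.
In (ii), we may assume by duality that the omitted element is
contracted.
If it is $q$, we are done, and if it is $u$ or $v$, we apply (i).
If it is $p$, then $H\ba u$ has an $N$\dash minor by (i), and hence so
does $H/q$, by the dual of (i).
For (iii), exchange $x$ with $y$, and exchange the other two elements of
$Q$.
By orthogonality, this sends each cycle $C$ to $C$ or to $C\symdif Q$,
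so it is an automorphism.
\end{proof}

For disjoint sets $Z$ and $Y$, let $\kappa_{H}(Z,Y)$ be the minimum of
$\lambda_{H}(A)$ over all $A$ with $Z\subseteq A\subseteq E(H)-Y$.
We use Tutte's Linking Theorem in the following form
(\cite[Theorem~4.2]{GGW07}, \cite[Theorem~8.5.7]{Oxl11}).

\begin{theorem}
\label{linking}
If $Z$ and $Y$ are disjoint sets in a matroid $H$, then $H$ has a minor
$J$ on $Z\cup Y$ such that $\lambda_{J}(Z)=\kappa_{H}(Z,Y)$,
$J|Z=H|Z$, and $J|Y=H|Y$.
\end{theorem}

The next lemma is our main tool.

\begin{lemma}
\label{reroute}
Let $N_{0}$ be a simple minor of a binary matroid $H$.
Let $(X,Y)$ be a partition of $E(H)$ such that $\lambda_{H}(X)=2$ and
$X\cap E(N_{0})$ is coindependent in $N_{0}$.
Let $H'$ be a minor of $H$ with $Y\subseteq E(H')$, and let
$Z\subseteq X$ be a circuit of $H'$ with $\kappa_{H'}(Z,Y)\geq 2$.
Then $H'$ has an $N_{0}$\dash minor whose ground set is contained in
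$Y\cup Z$.
\end{lemma}

\begin{proof}
Represent $H$ over $\mathrm{GF}(2)$, and let $L$ be the
$2$\dash dimensional space $\spn{X}\cap\spn{Y}$.
Let $G$ be obtained from $H|Y$ by adding the non-zero vectors of $L$ as
three new elements.
If $K\subseteq X$, then $\spn{K}\cap\spn{Y}\subseteq L$, and every
element of $X$ in $\spn{K\cup Y}$ is congruent modulo $\spn{K}$ to a
vector of $L$.
We use this observation twice.

First, write $N_{0}=H/C\ba D$, and take $K=C\cap X$.
As $Y\cap E(N_{0})$ spans $N_{0}$, each element of $X\cap E(N_{0})$ is
congruent modulo $\spn{C}$ to a vector of $L$.
Since $N_{0}$ is simple, it is therefore represented by distinct
elements of $G$, taken modulo
\[
\spn{C}\cap\spn{Y}=\spn{C\cap Y}+(\spn{K}\cap L).
\]
This space is spanned by elements of $G$, so $G$ has an
$N_{0}$\dash minor.

Second, $\kappa_{H'}(Z,Y)\leq\lambda_{H}(Y)=2$, so
Theorem~\ref{linking} gives a minor $J$ of $H'$ on $Y\cup Z$ in which
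$Z$ is a circuit and $\lambda_{J}(Z)=2$.
Then $J/Y$ has rank $|Z|-3$.
By contracting a basis of $J/Y$ from $J$, we obtain a matroid $J'$ on
$Y\cup T$, where $T\subseteq Z$ is a triangle spanned by $Y$.
Now take $K\subseteq X$ such that $J'$ is a restriction of $H/K$.
Modulo $\spn{K}$, the elements of $T$ are distinct, non-zero, and
congruent to vectors of $L$.
These must be the three non-zero vectors of $L$, so
$\spn{K}\cap\spn{Y}=\{0\}$ and $J'\cong G$.
\end{proof}

The last result of this section is needed only when $|E(N)|=7$.
Part~(i) follows from \cite[(7.6)]{Sey80}, and part~(ii) is
\cite[Corollary~1.2]{Zho04}.

\begin{theorem}
\label{fano}
Let $M$ be a $3$\dash connected non-regular binary matroid with at least
eight elements.
\begin{enumerate}[(i)]
\item $M$ has both an $F_{7}$\dash minor and an $F_{7}^{*}$\dash minor.
\item If $M$ is \ifc, then it has a minor isomorphic to $N_{10}$,
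$\widetilde{K}_{5}$, $\widetilde{K}_{5}^{*}$, $T_{12}\ba e$, or
$T_{12}/e$.
\end{enumerate}
\end{theorem}

Each of these five matroids is \ifc\ and non-regular, has at least ten
elements, and has a triangle or a triad.
We need nothing else about them.

\section{Proof of the main theorem}

Suppose that $(M,N)$ is a counterexample to Theorem~\ref{main}.
Then so is $(M^{*},N^{*})$, and so each lemma below may also be used in
its dual form.
As $M'$ cannot be taken to be a copy of $N$, we have
$|E(M)|\geq|E(N)|+3$.

We first arrange that $|E(N)|\geq 9$.
If this fails, then $N$ is $F_{7}$ or $F_{7}^{*}$.
Suppose that $M$ has a triangle $T$.
By Theorem~\ref{fano}(i), $M$ has an $F_{7}^{*}$\dash minor.
This minor has no triangle, so it omits an element of $T$.
By Lemma~\ref{basic}(i), $M\ba t$ has an $F_{7}^{*}$\dash minor for some
$t\in T$.
As $M$ has no $4$\dash fan, $t$ is in no triad.
Thus $M\ba t$ is $3$\dash connected, and it has an $N$\dash minor by
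Theorem~\ref{fano}(i), contrary to hypothesis.
Hence $M$ has no triangle and, dually, no triad.
The minor $N'$ given by Theorem~\ref{fano}(ii) is therefore proper.
It has an $N$\dash minor, so $(M,N')$ is also a counterexample, and we
replace $N$ by $N'$.
From now on, $|E(N)|\geq 9$ and $|E(M)|\geq 12$.

\begin{lemma}
\label{persist}
Every $N$\dash minor of $M$ contains all the triangles and triads of
$M$.
\end{lemma}

\begin{proof}
Combine the hypothesis with Lemma~\ref{basic}(i) and its dual.
\end{proof}

A \emph{reduction} is a matroid $M\ba e$ or $M/e$ that has an
$N$\dash minor.
In either case, $e$ is in no triangle or triad of $M$.
Thus every reduction is $3$\dash connected, by Lemma~\ref{threecon}, and
has a violator, since $(M,N)$ is a counterexample.

Let $H$ be a minor of $M$ with an $N$\dash minor $N_{0}$, and let $X$ be
$3$\dash separating in $H$.
As $N_{0}$ is \ifc,
\begin{equation}
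\label{sides}
\parbox{0.82\textwidth}{one of $X$ and $E(H)-X$ contains at most three
elements of $N_{0}$, and the other contains at least six.}
\end{equation}
We call a $3$\dash separating set \emph{small} in $H$ if it contains at
most three elements of some $N$\dash minor of $H$.
Every $3$\dash separating set with at most five elements is small, and
the complement of a small set has at least six elements.

The proof runs as follows.
Lemmas~\ref{onecircuit} and~\ref{five} describe small sets, and
Lemma~\ref{tame} finds a reduction whose small sets are all of a simple
kind.
Lemmas~\ref{second}--\ref{notrigid} study the removal of a second
element.
They leave just one configuration, which a count eliminates.

\begin{lemma}
\label{onecircuit}
Let $X$ be a small set in a reduction $H$, where $|X|\geq 4$ and $X$
contains a triangle $T$ of $M$.
Then $T$ is the only circuit of $H$ in $X$, the set $T\cup x$ is a
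$4$\dash fan of $H$ for each $x\in X-T$, and $H$ is a deletion of $M$.
\end{lemma}

\begin{proof}
Some $N$\dash minor of $H$ meets $X$ in exactly $T$.
In this minor, $T$ is a triangle, so it is not a triad and is
coindependent.
Let $Z\subseteq X$ be a circuit of $H$.
As $H$ is $3$\dash connected, Lemma~\ref{reroute} applies with $H'=H$,
and gives an $N$\dash minor that avoids $X-Z$.
By Lemma~\ref{persist}, $T\subseteq Z$, so $Z=T$.

It follows that $r_{H}(X)=|X|-1$, whence $r_{H}^{*}(X)=3$.
Thus each set $T\cup x$ is $3$\dash separating, and is a $4$\dash fan.
If $H$ were a contraction, then the triad of this fan would be a triad
of $M$, and $M$ would have a $4$\dash fan.
\end{proof}

A set is \emph{clean} if it contains no triangle or triad of $M$.

\begin{lemma}
\label{five}
In a reduction $H$, every clean $3$\dash separating set $X$ with four or
five elements is a quad.
\end{lemma}

\begin{proof}
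A $4$\dash fan of $M\ba e$ contains a triangle of $M$, and one of $M/e$
contains a triad of $M$.
So suppose that $|X|=5$.
Then $r_{H}(X)+r_{H}^{*}(X)=7$, and by duality we may assume that
$r_{H}(X)=3$.
Thus $X$ is the union of two triangles, $T_{1}$ and $T_{2}$, of $H$.
Neither is a triangle of $M$, so $H=M/e$, each $T_{i}\cup e$ is a
circuit of $M$, and hence so is $T_{1}\symdif T_{2}$.
As $r_{H}^{*}(X)=4$, there is a cocircuit of $H$, and so of $M$, in $X$.
It is not a triad, so by orthogonality it is $T_{1}\symdif T_{2}$.
Therefore $M$ has a quad, a contradiction.
\end{proof}

A set in a reduction is \emph{wild} if it is small and clean and has at
least five elements.
By Lemma~\ref{five}, a wild set has at least six elements, as does its
complement.
A reduction is \emph{tame} if it has no wild set.
The last two lemmas and their duals show that
\begin{equation}
\label{tamesets}
\parbox{0.82\textwidth}{in a tame reduction $M\ba e$, a small set with at
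least four elements is either a quad, or contains a triangle of $M$ and
no other circuit.}
\end{equation}

\begin{lemma}
\label{tame}
Some reduction is tame.
\end{lemma}

\begin{proof}
Suppose not.

\begin{sublemma}
\label{flexible}
For some element $f$, both $M\ba f$ and $M/f$ are reductions.
\end{sublemma}

Let $H$ be a reduction, let $X$ be a minimal wild set in $H$, and put
$Y=E(H)-X$.
Choose an $N$\dash minor $N_{0}$ of $H$ with $|X\cap E(N_{0})|\leq 3$.
The set $X\cap E(N_{0})$ is not both a triangle and a triad of $N_{0}$,
so by duality we may assume that it is coindependent in $N_{0}$.

As $r_{H}^{*}(X)\geq 3$, the set $X$ is dependent.
Let $Z$ be a smallest circuit of $H$ in $X$.
If $Z=X$, then $X$ is a set of at least six points in a plane of
$H^{*}$, so $Z$ contains a triad of $H$, contrary to orthogonality.
Hence we can choose $f\in X-Z$.
If $f\in\cl_{H}(Z)$, then $Z\cup f$ contains two cycles through $f$
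whose sizes sum to $|Z|+2$.
Each has at least three elements, so each is smaller than $Z$.
Thus $f\notin\cl_{H}(Z)$, and $Z$ is a circuit of each
$H'\in\{H\ba f,H/f\}$.

Suppose that $\lambda_{H'}(A)\leq 1$, where
$Z\subseteq A\subseteq X-f$.
By (C3), both $A$ and $A\cup f$ are small clean sets in $H$.
The minimality of $X$ gives $|A|\leq 4$.
Then $A\cup f$ is a quad, by Lemma~\ref{five}, although it properly
contains the circuit $Z$.
This contradiction shows that $\kappa_{H'}(Z,Y)\geq 2$.
By Lemma~\ref{reroute}, both $H\ba f$ and $H/f$ have $N$\dash minors,
and \ref{flexible} follows.

\smallskip
Now let $A$ and $B$ be wild sets in $M\ba f$ and $M/f$ respectively,
with complements $A'$ and $B'$.
By Lemma~\ref{BC}, one of $A\cap B$ and $A'\cap B'$ is
$3$\dash separating in $M$, and so is one of $A\cap B'$ and $A'\cap B$.
Each of these two sets has at most three elements, as $M$ is \ifc.
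Their union is one of $A$, $A'$, $B$, and $B'$, so it has at least six.
Hence each is a triangle or a triad of $M$.
But one of them lies in $A$ or in $B$, and these sets are clean.
\end{proof}

A \emph{pocket} of a reduction is a $3$\dash separating set with exactly
four elements, that is, a quad or a $4$\dash fan.
Every tame reduction has a pocket, by \eqref{tamesets} and
Lemma~\ref{onecircuit}.
If $X$ is a pocket of $M\ba e$, then $X$ is not $3$\dash separating in
$M$, so the cocircuit in $X$, together with $e$, forms a cocircuit of
$M$.

A pocket $X$ of $M\ba e$ is \emph{rigid} if there is no $x\in X$ for
which $M\ba e\ba x$ has an $N$\dash minor.
Dually, a pocket $X$ of $M/e$ is \emph{rigid} if there is no $x\in X$
for which $M/e/x$ has an $N$\dash minor.
Every $4$\dash fan is rigid.
Indeed, if $(p,u,v,q)$ is a $4$\dash fan of $M\ba e$, then $p$, $u$, and
$v$ are in every $N$\dash minor; and if $q$ could be deleted, then $u$
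could be contracted, by the dual of Lemma~\ref{basic}(i).

\begin{lemma}
\label{second}
Let $X$ be a pocket of a tame reduction $M\ba e$.
Let $f\in X$ and $H\in\{M\ba f,M/f\}$, and suppose that $H\ba e$ has an
$N$\dash minor.
Then $H\ba e$ is $3$\dash connected, and every violator of $H$ has a
side $S$ with
\[
|S\cap X|\leq 1\quad\text{and}\quad |S-(X\cup e)|\leq 3.
\]
In particular, $|S|\leq 5$, so $H$ is tame.
\end{lemma}

\begin{proof}
Let $N_{0}$ be an $N$\dash minor of $H\ba e$, and put $P=X-f$.
If $X$ is a $4$\dash fan, then $P$ is its triangle and $H=M/f$.
Hence there are two possibilities.
Either $H=M/f$, the set $P$ is a triangle of $H$ and of $H\ba e$, and
$f$ is in the cocircuit of $M\ba e$ contained in $X$;
or $H=M\ba f$, the set $X$ is a quad, $P\cup e$ is a cocircuit of $H$,
and $P$ is a triad of $H\ba e$.
In both cases, (C1) gives
\begin{equation}
\label{transfer}
\lambda_{H}(A)=\lambda_{M}(A)\quad\text{and}\quad
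\lambda_{H\ba e}(A)=\lambda_{M\ba e}(A)
\end{equation}
whenever $A$ avoids $X\cup e$.

\begin{sublemma}
$H\ba e$ is $3$\dash connected.
\end{sublemma}

This matroid is simple.
It is cosimple unless $H=M\ba f$ and $f$ is in a triad of $M\ba e$.
In that case, the union of this triad with the quad $X$ is a
$3$\dash separating set with five elements, contrary to
\eqref{tamesets}.
Now suppose that $H\ba e$ has a partition $(A,B)$ as in (C4), labelled
so that $|A\cap P|\leq 1$.
By (C2) and \eqref{transfer}, $\lambda_{M\ba e}(A-P)\leq 1$.
As $|A-P|\geq 2$, this contradicts the $3$\dash connectivity of
$M\ba e$.

\smallskip
Let $(S,U)$ be a violator of $H$, labelled so that $|S\cap P|\leq 1$.
Put $S_{0}=S-(X\cup e)$, and suppose that $|S_{0}|\geq 4$.
If $e\in U$, then (C2) and \eqref{transfer} give
$\lambda_{M}(S_{0})=\lambda_{H}(S_{0})\leq 2$, and $M$ has a violator.
Thus $e\in S$.
The same two facts, applied in $H\ba e$, show that $S_{0}$ is
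$3$\dash separating in $M\ba e$.

\begin{sublemma}
\label{bothsmall}
$S_{0}$ is small in $M\ba e$, and $S$ is small in $H$.
\end{sublemma}

The complement of $S_{0}$ in $M\ba e$ is $U\cup X$, which has at least
five elements.
Suppose that it contains at most three elements of $N_{0}$.
By \eqref{tamesets}, its only circuit is a triangle of $M$.
Thus $X$ is a $4$\dash fan, this triangle is $P$, and $H=M/f$.
But then $U\cup P$ is small in $H$, by (C2), and
Lemma~\ref{onecircuit} says that $H$ is a deletion.
This contradiction and \eqref{sides} show that $S_{0}$ contains at most
three elements of $N_{0}$.
Hence $S$ contains at most four, and \ref{bothsmall} follows from
\eqref{sides}.

\smallskip
Let $S_{1}=S-P$ if $H=M/f$, and let $S_{1}=S$ if $H=M\ba f$.
Then $\lambda_{H}(S_{1})\leq 2$.
Some circuit of $H$ in $S_{1}$ contains $e$, for otherwise
$\lambda_{H\ba e}(S_{1}-e)\leq 1$.
By Lemma~\ref{onecircuit}, applied to $S$, the set $S_{0}$ therefore
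contains no triangle of $M$.
So $S_{0}$ is a quad of $M\ba e$, by \eqref{tamesets}.

The circuit just found gives a circuit $Z$ of $M$ that contains $e$ and
has at most one element outside $S_{0}\cup e$.
Since $S_{0}\cup e$ is a cocircuit of $M$, the number $|Z\cap S_{0}|$ is
$1$ or $3$.
Thus one of the cycles $Z$ and $Z\symdif S_{0}$ has at most three
elements.
This puts $e$ in a triangle of $M$, a contradiction.
\end{proof}

If $X$ is a rigid pocket of $M\ba e$, then, by \eqref{sides}, there is
some $f\in X$ for which $M\ba e/f$ has an $N$\dash minor.

\begin{lemma}
\label{rigid}
Let $X$ be a rigid pocket of a tame reduction $M\ba e$, and let $f\in X$
be such that $M\ba e/f$ has an $N$\dash minor.
Then $M/f$ is tame, and one side of each of its violators is a pocket
that contains $e$ and avoids $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{second}, $M/f$ is tame.
Given a violator, let $S$ be the side provided by that lemma, and
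suppose that $S\cap X=\{p\}$.
By orthogonality with the triangle $X-f$ of $M/f$, no cocircuit of $M/f$
in $S$ contains $p$.
In particular, $S$ is not a quad.
By Lemma~\ref{five}, and by Lemma~\ref{onecircuit} and its dual, $S$
contains a triad $T$ of $M$, and $T\cup p$ is a $4$\dash fan of $M/f$.
An $N$\dash minor of $M\ba e/f$ contains $T$, so it omits $p$.
But $p$ cannot be deleted, since $X$ is rigid, and it cannot be
contracted, since $T\cup p$ is rigid.

Hence $S$ avoids $X$.
As $S$ is not $3$\dash separating in $M$, it contains $e$, by
\eqref{transfer}.
Finally, $|S|=4$, since $|S-(X\cup e)|\leq 3$.
\end{proof}

\begin{lemma}
\label{notrigid}
Under the hypotheses of Lemma~\ref{rigid}, no pocket of $M/f$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $S$ is a rigid pocket of $M/f$.
By Lemma~\ref{rigid}, $S$ contains $e$ and avoids $X$.
The roles of $(e,X)$ and $(f,S)$ are now exchanged by duality.
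In particular, each violator of $M\ba e$ has a $4$\dash element side
containing $f$.
The matroid $M'=M\ba e/f$ has an $N$\dash minor and is
$3$\dash connected, by Lemma~\ref{second}.
As $(M,N)$ is a counterexample, $M'$ has a violator.

The sets $P=X-f$ and $R=S-e$ are a triangle and a triad of $M'$, and
they are disjoint.
If $(A,B)$ were a violator of $M'$ with $A\cap P=\emptyset$, then
$(A,B\cup f)$ would be a violator of $M\ba e$, by \eqref{transfer}, with
$|B\cup f|\geq 5$.
Thus each side of each violator of $M'$ meets $P$.
By (C2), a side that meets $P$ exactly once therefore has just four
elements.
Dually, the same statements hold for $R$.

Since $|E(M')|\geq 10$, a violator of $M'$ has at most one
$4$\dash element side.
So there is a $3$\dash separating set $A$ with $|A|=4$,
$A\cap P=\{p\}$, and $A\cap R=\{q\}$, say.
By orthogonality, no cocircuit in $A$ contains $p$, and no circuit in
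$A$ contains $q$.
Hence $A$ is a $4$\dash fan $(p,u,v,q)$ of $M'$.
By \eqref{sides} and Lemma~\ref{basic}(ii), $M'\ba p$ or $M'/q$ has an
$N$\dash minor.
This contradicts the rigidity of $X$ or of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{tame}, \ref{rigid}, and~\ref{notrigid}, some tame
reduction has a pocket $Q$ that is not rigid.
By duality, we may assume that this reduction is $M\ba e$.
Then $Q$ is a quad of $M\ba e$, so $Q$ is a circuit of $M$ and
$Q\cup e$ is a cocircuit.
By Lemma~\ref{basic}(iii), $M\ba e\ba x$ has an $N$\dash minor for every
$x\in Q$.
By Lemma~\ref{second}, $M\ba x$ is tame, and has a $3$\dash separating
set $S_{x}$ with four or five elements, at most one of which is in $Q$.
As $S_{x}$ is not $3$\dash separating in $M$, it meets $Q$, by (C1).
Write $S_{x}\cap Q=\{x'\}$.

We claim that $S_{x}$ is a quad of $M\ba x$.
Otherwise it contains a triangle $T$ of $M$, by \eqref{tamesets}.
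As $e\notin T$, orthogonality with $Q\cup e$ gives $x'\notin T$.
So $T\cup x'$ is a $4$\dash fan of $M\ba x$, by Lemma~\ref{onecircuit}.
This pocket is rigid, and $M\ba x/x'$ has an $N$\dash minor.
By Lemmas~\ref{rigid} and~\ref{notrigid}, $M/x'$ has a pocket that
contains $x$ and is not rigid, and so is a quad.
The triangle $Q-x'$ of $M/x'$ contains $x$, so it meets this quad in
exactly two elements.
Their union is then a $5$\dash element side of a violator of $M/x'$
whose other side has at least six elements.
This contradicts Lemma~\ref{rigid} and proves the claim.

Thus $S_{x}$ is a circuit of $M$, and $S_{x}\cup x$ is a cocircuit.
By orthogonality with $Q\cup e$, we have $S_{x}=\{e,x'\}\cup P_{x}$,
where $P_{x}$ is a pair of elements outside $Q\cup e$.
For distinct $x,y\in Q$, orthogonality of $S_{x}$ and $S_{y}\cup y$
shows that
\[
|S_{x}\cap S_{y}|\text{ is odd if and only if }x'=y.
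\]
The first condition is symmetric in $x$ and $y$, so we can write
$Q=\{a,b,c,d\}$, where $a'=b$, $b'=a$, and $c'=d$.
Then $|P_{a}\cap P_{b}|$ is even.
Moreover, $P_{a}\neq P_{b}$, since $\{a,b\}$ is not a cycle.
Hence $P_{a}$ and $P_{b}$ are disjoint.
The displayed condition also shows that $P_{c}$ has exactly one element
in each of them.

The set $W=Q\cup e\cup P_{a}\cup P_{b}$ has nine elements.
It contains the cycles $Q$, $S_{a}$, $S_{b}$, and $S_{c}$, which are
linearly independent because their intersections with $Q$ are.
It also contains the cocycles $Q\cup e$, $S_{a}\cup a$, $S_{b}\cup b$,
and $S_{c}\cup c$, which are linearly independent because $P_{a}$,
$P_{b}$, and $P_{c}$ are.
Hence $r(W)\leq 5$ and $r^{*}(W)\leq 5$, so $\lambda_{M}(W)\leq 1$.
As $M$ is $3$\dash connected and has at least twelve elements, this is a
contradiction.
\end{proof}

\end{document}
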